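\documentclass[11pt]{amsart}
\usepackage{mathptmx,amsmath,amssymb,enumerate,hyperref}
\calclayout

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\An}{\mathcal{A}_n}
\newcommand{\MB}{M^{\mathrm{B}}}
\newcommand{\MD}{M^{\mathrm{D}}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\id}{id}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Representation stability by counting]{A counting proof of
representation stability for arrangements associated to root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A root system of type B, C, or D determines a linear, a toric, and an elliptic
arrangement. Bibby proved that the $i$-th rational cohomology of the complement
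is uniformly representation stable for the hyperoctahedral groups, with stable
range $n\geq 4i$. We give a short proof of this theorem, with the same range,
which uses no spectral sequence, Hodge theory, or poset of intersections. In
types B and C, moving points toward a puncture splits the cohomology into
induced representations, and a rough count of Betti numbers limits which ones
occur. Type D then follows from one long exact sequence.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $X$ be the additive group $\C$, the multiplicative group $\C^\times$, or a
complex elliptic curve. The roots of a rank $n$ root system of type B, C, or D
cut out an arrangement $\An$ of hypersurfaces in $X^n$, and the hyperoctahedral
group $W_n$ acts on its complement $M(\An)$. Bibby \cite[Thm.~4.7]{bibby} proved
that the representations $H^i(M(\An);\Q)$ are uniformly stable, in the sense of
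Church and Farb \cite{churchfarb}, for $n\geq4i$. The purpose of this paper is
to derive her result, stated below as Theorem \ref{thm:repstable}, from the
K\"unneth formula, the Thom isomorphism, and Pieri's rule.

We regard a point of $M(\An)$ as a configuration of $n$ points in $X$. In types
B and C the identity of $X$ is a puncture, and moving the $j$-th point close to
it defines an idempotent on cohomology. These idempotents commute, so they split
the cohomology into summands indexed by the subsets of $\{1,\dots,n\}$
(Proposition \ref{prop:BC}). A nonzero summand for one $k$-element subset forces
the Betti number to be at least $\binom nk$. But the $i$-th Betti number is
$O(n^{2i})$, as one sees by deleting hypersurfaces one at a time (Lemma
\ref{lem:betti}). Hence $k\leq 2i$, and Pieri's rule turns this into the range
$n\geq 4i$. To reach type D we fill in the puncture. At most one point can sit
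there, so this adds $n$ disjoint hypersurfaces, each of them again a complement
of type B (Proposition \ref{prop:D}).

The proof in \cite{bibby} extends that of Church \cite{church} in type A. It
classifies the connected components of intersections by labelled partitions,
decomposes the $E_2$-page of a Leray spectral sequence accordingly, and concludes
by a degeneration theorem and Wilson's theory of FI$_W$-modules \cite{wilson2}.
The linear cases were treated earlier in \cite{churchfarb,wilson1}. Casto
\cite{casto} studied orbit configuration spaces of free actions, which include
type C. Bibby and Gadish \cite{bg1,bg2} allowed fixed points, and obtained
stability in much greater generality from generalized Dowling posets and
Petersen's spectral sequence \cite{petersen}.

Our tools all have precedents. Adding a point near a puncture is classical
\cite{mcduff}. The splitting it produces, and the fact that growth detects which
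summands occur, are due to Church, Ellenberg, and Farb
\cite[Prop.~6.4.2, Thms.~4.1.5 and 4.1.7]{cef}; see \cite{wilson1,casto} for
wreath products and \cite{wawrykow} for a use of Betti numbers to locate
generators. Comparing a manifold with a punctured one is a device of
Randal-Williams \cite{rw}, applied to ordered configurations by Miller and Wilson
\cite{mw}. Proposition \ref{prop:criterion} is the coinvariant argument of
\cite[\S3]{cef} and \cite[Thm.~4.26]{wilson2}, and we include its proof. Our
contribution is to observe that, together with the count in Lemma
\ref{lem:betti}, these tools give the whole theorem, including the cases in which
$X$ is compact or the points may occupy two-torsion points.

\section{Arrangements}\label{s:arrangements}

All cohomology has rational coefficients, $b_i$ denotes the $i$-th Betti number,
and $[n]=\{1,\dots,n\}$.

\subsection{Arrangements from root systems}

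We write the group law of $X$ multiplicatively, with identity $e$ and two-torsion
subgroup $X[2]$. Put $Z=\{e\}$ in type B, $Z=X[2]$ in type C, and $Z=\emptyset$
in type D. The arrangement $\An$ consists of the connected components of the
kernels of the roots. These are the hypersurfaces $x_j=x_k$ and $x_j=x_k^{-1}$
for $j\neq k$, and $x_j=z$ for $z\in Z$. Its complement is therefore
\[
M(\An)=\{x\in (X\setminus Z)^n \mid x_j\neq x_k^{\pm1}\text{ for }j\neq k\}.
\]
We abbreviate this to $M_n$, or to $\MB_n$ or $\MD_n$ when we need to name the
type. The space $M_0$ is a point.

\subsection{Weyl group action}

In all three types, $W_n=\{\pm1\}\wr S_n$ acts on $M_n$ by permuting and
inverting coordinates, and $w\in W_n$ acts on cohomology by $(w^{-1})^*$. We
write $j\mapsto w(j)$ for the underlying permutation. For $S\subseteq[n]$, let
$W_S\subseteq W_n$ be the subgroup that leaves every coordinate outside $S$
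unchanged. The projection $p:M_{n+1}\to M_n$ that forgets the last coordinate
induces a $W_n$-equivariant map
\[
\varphi_n=p^*:H^i(M_n)\to H^i(M_{n+1}).
\]

\subsection{Growth of Betti numbers}

Let $Y$ be a closed smooth complex hypersurface, not necessarily connected, in a
complex manifold $N$. The Thom isomorphism
\begin{equation}\label{eq:thom}
H^i(N,N\setminus Y)\cong H^{i-2}(Y)
\end{equation}
commutes with pullback along holomorphic submersions. With the long exact
sequence of the pair, it gives
\begin{equation}\label{eq:delete}
b_i(N\setminus Y)\leq b_i(N)+b_{i-1}(Y).
\end{equation}

\begin{lemma}\label{lem:betti}
In types B and C, for each $i$, the numbers $b_i(M_n)$ are finite and are
$O(n^{2i})$.
\end{lemma}
\begin{proof}
We let each coordinate have its own punctures. For nonempty subsets
$Z_1,\dots,Z_n$ of $X[2]$, put
\[
M(Z_1,\dots,Z_n)=\{x\in X^n\mid x_j\notin Z_j,\ \ x_j\neq x_k^{\pm1}
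\text{ for }j\neq k\},
\]
and let $\beta_i(n)$ be the largest $i$-th Betti number among these spaces.

The space $M(Z_1,\dots,Z_{n+1})$ is obtained from
$M(Z_1,\dots,Z_n)\times(X\setminus Z_{n+1})$ by deleting the $n$ graphs
$x_{n+1}=x_j$ and then the $n$ graphs $x_{n+1}=x_j^{-1}$, one at a time. Each
step deletes a closed smooth hypersurface from what remains. Graphs with
different $j$ are disjoint, and the two with the same $j$ meet only where
$x_j\in X[2]$. So each deleted hypersurface is a copy of $M(Z_1,\dots,Z_n)$ with
$Z_j$ enlarged, to $Z_j\cup Z_{n+1}$ in the first round and to $X[2]$ in the
second. The surface $X\setminus Z_{n+1}$ is connected and noncompact, with
$b_1\leq5$. Thus the K\"unneth formula and \eqref{eq:delete} give
\[
\beta_i(n+1)\leq\beta_i(n)+(2n+5)\,\beta_{i-1}(n).
\]
Since $\beta_{-1}=0$ and $\beta_i(0)\leq1$, induction on $i$ shows that
$\beta_i(n)$ is finite and $O(n^{2i})$.
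\end{proof}

\section{Decomposition of the cohomology}\label{s:split}

\subsection{Split sequences}

A \textit{consistent sequence} is a sequence $\{V_n\}$ of finite-dimensional
rational $W_n$-representations with $W_n$-equivariant maps
$\varphi_n:V_n\to V_{n+1}$. Maps of consistent sequences are equivariant and
commute with the $\varphi_n$. We call $\{V_n\}$ \textit{split of degree $\leq d$}
if there are decompositions $V_n=\bigoplus_{S\subseteq[n]}P_n(S)$ such that
\begin{enumerate}[(S1)]
\item $wP_n(S)=P_n(w(S))$ for $w\in W_n$, and $W_{[n]\setminus S}$ acts trivially
on $P_n(S)$;
\item $\varphi_n$ maps $P_n(S)$ isomorphically onto $P_{n+1}(S)$ for
$S\subseteq[n]$;
\item $P_n(S)=0$ when $|S|>d$.
\end{enumerate}
In other words, $V_n$ is the sum of the representations
$\Ind_{W_k\times W_{n-k}}^{W_n}P_k([k])\boxtimes\Q$ for $k\leq d$, compatibly
with the maps $\varphi_n$.

\subsection{Types B and C}

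\begin{proposition}\label{prop:BC}
In types B and C, the sequence $\{H^i(M_n)\}$ is split of degree $\leq 2i$.
\end{proposition}
\begin{proof}
\textit{Moving points toward $e$:}
Let $\exp:\C\to X$ be the universal covering homomorphism, scaled to be injective
on the closed unit disc. Let $\rho(y)$ be the minimum of $1$ and the distance
from $y$ to $e$ in the resulting flat metric. Then $\rho(y^{-1})=\rho(y)$, and
$\rho(\exp z)=|z|$ for $|z|\leq1$. For $J\subseteq[n]$ and $x\in M_n$, let
$r_J(x)$ be the minimum of $1$ and the numbers $\rho(x_k)$ with $k\notin J$. This
function is continuous, and it is positive because $e\in Z$.

A \textit{$J$-move} is a map $M_n\to M_n$ that keeps $x_k$ for $k\notin J$ and
replaces $x_j$ by $\exp(c_js(x))$ for $j\in J$. Here $s$ is a continuous function
with $0<s\leq r_J$, and the $c_j$ are complex constants with $0<|c_j|<1$ and
$c_j\neq\pm c_k$ for $j\neq k$. The result does lie in $M_n$: the new points are
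not two-torsion, are distinct up to inversion, and are closer to $e$ than the
points that were kept. The choices of $s$ form a convex set, and the choices of
$(c_j)$ form a polydisc minus finitely many complex hyperplanes, which is path
connected. Hence \textit{any two $J$-moves are homotopic}.

\textit{The idempotents:}
Let $f_j$ be the $\{j\}$-move with $c_j=\frac12$ and $s=r_{\{j\}}$. These maps
have the following properties.
\begin{enumerate}[(a)]
\item $f_jf_j=f_j$, since $f_j(x)$ does not depend on $x_j$.
\item $f_jf_k\simeq f_kf_j$. Indeed, for $j\neq k$ the map $f_jf_k$ is the
$\{j,k\}$-move with $s=r_{\{k\}}$ and $(c_j,c_k)=(\frac14,\frac12)$, and by
symmetry $f_kf_j$ is also a $\{j,k\}$-move.
\item $wf_jw^{-1}\simeq f_{w(j)}$ for $w\in W_n$, since both are
$\{w(j)\}$-moves.
\item $pf_j\simeq f_jp$ as maps $M_{n+1}\to M_n$, for $j\leq n$. They differ only
in the $j$-th coordinate, which is $\exp(t/2)$ with $t=r_{\{j\}}(x)$ or
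$t=r_{\{j\}}(px)$ respectively, and we interpolate linearly in $t$.
\item On $M_{n+1}$ we have $f_{n+1}=\sigma p$, where $\sigma:M_n\to M_{n+1}$
appends the point $\exp(r_\emptyset(x)/2)$ and satisfies $p\sigma=\id$.
\end{enumerate}
By (a) and (b), the $f_j^*$ are commuting idempotents. So $H^i(M_n)$ is the
direct sum, over $S\subseteq[n]$, of their joint eigenspaces
\[
P_n(S)=\{v\mid f_j^*v=0\text{ for }j\in S,\ \ f_j^*v=v\text{ for }j\notin S\}.
\]
By (e), $\varphi_n$ is an isomorphism onto the image of $f_{n+1}^*$. By (d), it
commutes with $f_1^*,\dots,f_n^*$. This proves (S2). The first half of (S1)
follows from (c). By (S2), the classes in $P_n([k])$ are pulled back from $M_k$,
so $W_{[n]\setminus[k]}$ fixes them. Conjugating gives the second half of (S1).

\textit{The count:}
By (S1) and (S2), the dimension of $P_n(S)$ is a number $m_k$ that depends only
on $k=|S|$. Therefore
\begin{equation}\label{eq:count}
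b_i(M_n)=\sum_{k}m_k\binom nk\qquad\text{for all }n\geq0.
\end{equation}
The terms are nonnegative, and the sum is $O(n^{2i})$ by Lemma \ref{lem:betti}.
So $m_k=0$ for $k>2i$, which is (S3).
\end{proof}

\subsection{Type D}

The space $\MB_n$ is open in $\MD_n$, and both the group action and the
projection $p$ are maps of pairs. So the groups $R^i_n=H^i(\MD_n,\MB_n)$ form a
consistent sequence.

\begin{proposition}\label{prop:D}
The sequence $\{R^i_n\}$ is zero for $i<2$, and is split of degree $\leq 2i-3$
for $i\geq2$.
\end{proposition}
\begin{proof}
A point of $\MD_n$ has at most one coordinate equal to $e$. So
$\MD_n\setminus\MB_n$ is the disjoint union of the closed smooth hypersurfaces
$Y_{n,j}=\{x\in\MD_n\mid x_j=e\}$, and \eqref{eq:thom} gives
\[
R^i_n=\bigoplus_{j\in[n]}H^{i-2}(Y_{n,j}).
\]
Omitting the $j$-th coordinate identifies $Y_{n,j}$ with $\MB_{n-1}$. Proposition
\ref{prop:BC} thus splits $H^{i-2}(Y_{n,j})$ into summands $P_{n,j}(S)$, indexed
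by the subsets $S\subseteq[n]\setminus\{j\}$ and zero for $|S|>2i-4$.

We now use the naturality of \eqref{eq:thom}. An element $w\in W_n$ acts through
the maps $Y_{n,j}\to Y_{n,w(j)}$, which permute and invert the remaining
coordinates. The projection $p$ is a submersion with $p^{-1}(Y_{n,j})=Y_{n+1,j}$.
So $\varphi_n$ sends the $j$-th summand to the $j$-th summand, by the map
$\varphi_{n-1}$ of type B. Hence the subspaces
\[
P'_n(T)=\bigoplus_{j\in T}P_{n,j}(T\setminus\{j\}),\qquad T\subseteq[n],
\]
inherit (S1) and (S2). Their direct sum is $R^i_n$, and they vanish for
$|T|>2i-3$.
\end{proof}

\section{Representation stability}\label{s:stability}

\subsection{$W_n$-representation stability}

The irreducible rational representations $U_\mu$ of $W_n$ are absolutely
irreducible, and are indexed by pairs of partitions $\mu=(\mu^+,\mu^-)$ with
$|\mu|=|\mu^+|+|\mu^-|=n$. For a pair $\lambda$ with
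$n\geq|\lambda|+\lambda^+_1$, let $V(\lambda)_n$ be the one indexed by
$((n-|\lambda|,\lambda_1^+,\lambda_2^+,\dots),\lambda^-)$. Each irreducible is
$V(\lambda)_n$ for exactly one $\lambda$. A consistent sequence is
\textit{uniformly representation stable} with stable range $n\geq n_0$ if, for
all $n\geq n_0$,
\begin{enumerate}
\item $\varphi_n$ is injective;
\item the $W_{n+1}$-translates of $\varphi_n(V_n)$ span $V_{n+1}$;
\item for every $\lambda$, the multiplicity of $V(\lambda)_n$ in $V_n$ equals
that of $V(\lambda)_{n+1}$ in $V_{n+1}$.
\end{enumerate}

For $a\leq n$ and a $W_n$-representation $U$, let $\Psi_aU$ be the space of
coinvariants under $W_{[n]\setminus[a]}$. It is a $W_a$-representation, and
$\Psi_a$ is exact. Pieri's rule for $W_n$ \cite[\S6.1]{gp} says that
$\Ind_{W_a\times W_{n-a}}^{W_n}U_\mu\boxtimes\Q$ is the multiplicity-free sum of
the $U_\nu$ such that $\nu^-=\mu^-$ and $\nu^+$ arises from $\mu^+$ by adding
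$n-a$ boxes in distinct columns. By Frobenius reciprocity, $\Psi_aV(\lambda)_n$
is then the multiplicity-free sum of the $U_\mu$ with
\[
|\mu|=a,\qquad\mu^-=\lambda^-,\qquad
n-|\lambda|\geq\mu_1^+\geq\lambda_1^+\geq\mu_2^+\geq\lambda_2^+\geq\cdots.
\]
We need two consequences.
\begin{enumerate}[(P1)]
\item $\Psi_aV(\lambda)_n$ is zero if $a<|\lambda|$, and is $U_\lambda$ if
$a=|\lambda|$.
\item $\Psi_aV(\lambda)_n$ does not depend on $n$ once $n\geq|\lambda|+a$.
\end{enumerate}

\subsection{A criterion for stability}

\begin{proposition}\label{prop:criterion}
Let $V^1\to V^2\to V\to V^3\to V^4$ be an exact sequence of consistent sequences
in which $V^1,\dots,V^4$ are split of degree $\leq d$. Then:
\begin{enumerate}[\upshape(i)]
\item for $n\geq d$, each constituent $V(\lambda)_n$ of $V_n$ has
$|\lambda|\leq d$;
\item for $n\geq a+d$, the map $\Psi_aV_n\to\Psi_aV_{n+1}$ induced by
$\varphi_n$ is an isomorphism;
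\item $V$ is uniformly representation stable with stable range $n\geq2d$.
\end{enumerate}
\end{proposition}
\begin{proof}
By semisimplicity for (i), and by the five lemma for (ii), it suffices to prove
these two statements when $V$ itself is split of degree $\leq d$. In that case
$V_n$ is generated by the $P_n(S)$ with $S\subseteq[d]$, which are fixed by
$W_{[n]\setminus[d]}$. So every irreducible quotient of $V_n$ has $\Psi_d\neq0$,
and (P1) gives (i). Next, the orbits of $W_{[n]\setminus[a]}$ on subsets of $[n]$
are represented by the sets $T\cup I_m$, where $T\subseteq[a]$,
$I_m=\{a+1,\dots,a+m\}$, and $0\leq m\leq n-a$. By (S1),
\[
\Psi_aV_n=\bigoplus_{T\subseteq[a]}\ \bigoplus_{m=0}^{n-a}
P_n(T\cup I_m)_{W_{I_m}},
\]
where the subscript denotes coinvariants. By (S3) only $m\leq d$ contributes, so
(S2) gives (ii).

Now return to the general case and let $n\geq2d$, so that (ii) applies to every
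$a\leq d$. Let $K$ be the kernel of $\varphi_n$, and let $L$ be the quotient of
$V_{n+1}$ by the span of the translates of $\varphi_n(V_n)$. By (ii) and
exactness, $\Psi_aK=\Psi_aL=0$ for all $a\leq d$. By (i) and (P1), this forces
$K=L=0$.

Finally, suppose that some $\lambda$ has different multiplicities in $V_n$ and
$V_{n+1}$. Choose one with $a=|\lambda|$ minimal; then $a\leq d$ by (i). We count
the copies of $U_\lambda$ in $\Psi_aV_n$ and in $\Psi_aV_{n+1}$. Constituents
$V(\kappa)$ with $|\kappa|<a$ contribute equally to both, by minimality and (P2).
By (P1), the only other constituent that contributes is $V(\lambda)$, once for
each copy. So the two counts differ, contradicting (ii).
\end{proof}

\subsection{Arrangements associated to root systems}

\begin{theorem}[Bibby]\label{thm:repstable}
Let $X$ be $\C$, $\C^\times$, or a complex elliptic curve, and let $\An$ be the
arrangement in $X^n$ of type $\mathrm{B}_n$, $\mathrm{C}_n$, or $\mathrm{D}_n$.
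For every $i\geq0$, the $W_n$-representations $H^i(M(\An);\Q)$ are uniformly
representation stable with stable range $n\geq4i$.
\end{theorem}
\begin{proof}
We apply Proposition \ref{prop:criterion} with $d=2i$. In types B and C, the
sequence $V=\{H^i(M_n)\}$ is split of degree $\leq2i$ by Proposition
\ref{prop:BC}, and we use $0\to0\to V\to V\to0$. In type D, we use the long exact
sequence of the pair:
\[
H^{i-1}(\MB_n)\to R^i_n\to H^i(\MD_n)\to H^i(\MB_n)\to R^{i+1}_n.
\]
By Propositions \ref{prop:BC} and \ref{prop:D}, its four outer terms are split of
degree $\leq2i$.
\end{proof}

\begin{remark}
If inversions are omitted throughout, the same steps apply to the configuration
spaces of $X\setminus\{e\}$ and then of $X$. This recovers Church's theorem
\cite{church} for the arrangements of type A.
\end{remark}

The proof also gives the following forms of two corollaries in \cite{bibby}.

\begin{corollary}\label{cor:consequences}
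In types B and C, a single polynomial of degree $\leq2i$ gives $b_i(M(\An))$ for
all $n\geq0$. In all three types, $H^i(M(\An)/W_n)$ is independent of $n$ for
$n\geq2i$.
\end{corollary}
\begin{proof}
The first claim is \eqref{eq:count}. The second is Proposition
\ref{prop:criterion}(ii) with $a=0$, since the cohomology of the quotient is
isomorphic to $\Psi_0H^i(M_n)$.
\end{proof}

\subsection{Examples}

\begin{example}
For $X=\C$ in type B, the Poincar\'e polynomial of $M_n$ is
$\prod_{m=1}^{n}(1+(2m-1)t)$ \cite{brieskorn}. So $b_i(M_n)$ is a polynomial in
$n$ of degree exactly $2i$, and the degree in Proposition \ref{prop:BC} cannot be
lowered in this case.
\end{example}

\begin{example}
Proposition \ref{prop:BC} fails in type D when $X$ is an elliptic curve, which is
why that type needs a separate step. Let $u_j\in H^2(X^n)$ be the pullback of the
class of a point along the $j$-th projection. The classes of the hypersurfaces
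$x_j=x_k$ and $x_j=x_k^{-1}$ add up to $2(u_j+u_k)$, and both restrict to zero on
$\MD_n$. On $\MD_3$ we therefore have $u_1+u_2=u_1+u_3=u_2+u_3=0$, so that
$u_1=0$. But $u_1\neq0$ on $\MD_1=X$, so (S2) does not hold.
\end{example}

\end{document}
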